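# A short proof of ergodicity and stability for the conditional distributions of nondegenerate Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X_n,Y_n)$ be a stationary Markov chain in a product of Polish spaces, of which only the second component is observed. Tong and van Handel proved Kunita's exchange of intersection and supremum of $\sigma$-fields, together with stability and unique ergodicity of the nonlinear filter, when the chain is nondegenerate and the hidden component forgets the initial state in both directions of time. We give a short proof of these results, which needs no hypothesis on the reversed chain. The squared Hellinger affinity of two filters is a bounded submartingale, and we show that its increments control the total variation distance between the filters.

## 1. Introduction

Let $(X_n,Y_n)_{n\in\mathbb Z}$ be a stationary Markov chain in which $X_n$ is hidden and $Y_n$ is observed. The conditional law $\Pi_n=\mathbf P(X_n\in\cdot\,|Y_0,\dots,Y_n)$ is the nonlinear filter. Whether the filter inherits the ergodic properties of the chain is a question that goes back to Blackwell [2] and Kunita [10]. Kunita's treatment rests on the identity

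$$\bigcap_{n\ge0}\sigma\{Y_k:k\le0\}\vee\sigma\{X_k:k\le-n\}=\sigma\{Y_k:k\le0\}\qquad\mathbf P\text{-a.s.}$$

Baxendale, Chigansky and Liptser [1] noticed that this identity had not been proved, and that it can fail. The following example is essentially Blackwell's (see [13]).

**Example 1.1.** Let $X_n$ be independent fair signs and put $Y_n=X_{n-1}X_n$. The observations are independent of $X_0$, yet together with any one variable $X_{-n}$ they determine it.

Van Handel [18] proved the identity for hidden Markov models with an absolutely regular signal and a positive observation density. He later showed that tail triviality of the signal would not suffice [19]. Tong and van Handel [16] extended the positive result to every chain whose transition kernel is equivalent to a product of two kernels, provided that the hidden component is ergodic both forward and backward in time.

These proofs condition on the entire observation path, which turns the hidden process into a Markov chain in a random environment. The proof in [16] combines a zero–two law for such chains, equivalence of the conditional and unconditional transition probabilities, a product structure theorem for the invariant measure, nondegeneracy of the reversed chain, and a theorem of von Weizsäcker [20]. A more direct method was developed in [17], again on the basis of a conditional zero–two law. That method also covers infinite-dimensional models, which we do not treat.

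Our purpose is to prove all four main theorems of [16] without any of these ingredients. Let $\rho_n$ be the filter of an observer who also knows $X_0$, and let $a_n$ be the mean squared Hellinger affinity of $\rho_n$ and $\Pi_n$. The sequence $a_n$ is nondecreasing and bounded by one. We show that for every $\varepsilon>0$ there are $r\ge1$ and $\delta>0$ such that

$$\mathbf E\|\rho_n-\Pi_n\|\le 8\varepsilon+\frac4\delta\sqrt{a_{n+r}-a_n}\qquad\text{for all }n.$$

Hence the left side tends to zero, and Kunita's identity follows by martingale convergence. The left side is unchanged by time reversal, so the backward ergodicity assumption of [16] is not needed.

Several parts of this argument have precedents.

- Relative entropy was used as a Lyapunov function for the filter by Clark, Ocone and Coumarbatch [4]. Closest to our scheme is the work of Boyen and Koller [3] on finite chains, where the prediction step contracts relative entropy and the Bayes step does not increase it on average.
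- McDonald and Yüksel [11] use a similar scheme in total variation, under a quantitative condition on Dobrushin coefficients.
- Mehta [12], building on [9], deduces stability of finite models from the vanishing dissipation of a variance.
- The submartingale property of the squared affinity is the commutative case of Rouchon's theorem on the fidelity of quantum filters [15].

In our setting relative entropy may be infinite, while total variation may increase on average in the Bayes step. The squared affinity has neither defect. What we add is a lower bound on its increments that requires overlap of the transition probabilities only on a set of large measure, and the observation that the hypotheses always supply such a set.

Section 2 describes the model and states the results. Section 3 contains the basic estimate, from which the exchange of intersection and supremum is deduced in Section 4. Sections 5 and 6 treat stability and invariant measures. The Appendix states two standard facts about kernels.

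## 2. Preliminaries and main results

### 2.1. The canonical setup

Let $E$ and $F$ be Polish spaces, and let $(X_n,Y_n)_{n\in\mathbb Z}$ be the coordinate process on $(E\times F)^{\mathbb Z}$. For $I\subset\mathbb Z$ put

$$\mathcal F^X_I=\sigma\{X_k:k\in I\},\qquad \mathcal F^Y_I=\sigma\{Y_k:k\in I\},\qquad \mathcal F_I=\mathcal F^X_I\vee\mathcal F^Y_I.$$

A subscript $n$ on these $\sigma$-fields stands for $]-\infty,n]$, and a subscript $+$ for $[0,\infty[$. We write $Y_{k:n}=(Y_k,\dots,Y_n)$.

The space $\mathcal P(Z)$ of probability measures on a Polish space $Z$ carries the weak topology. The norm $\|\cdot\|$ is total variation, normalized so that the norm of a positive measure is its mass. Thus $\|\rho-\rho'\|=2-2\|\rho\wedge\rho'\|$ for probability measures $\rho,\rho'$. If these have densities $p,p'$ with respect to a measure $\varphi$, their *Hellinger affinity* is

$$A(\rho,\rho')=\int\sqrt{pp'}\,d\varphi\in[0,1].$$

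It does not depend on $\varphi$. From $(\sqrt p-\sqrt{p'})^2\le|p-p'|=|\sqrt p-\sqrt{p'}|(\sqrt p+\sqrt{p'})$ and the Cauchy–Schwarz inequality, we obtain the usual bounds

$$2\bigl(1-A(\rho,\rho')\bigr)\le\|\rho-\rho'\|\le2\sqrt{1-A(\rho,\rho')^2}.\tag{2.1}$$

### 2.2. The model

Fix a transition kernel $P$ on $E\times F$ and a $P$-invariant probability measure $\pi$. Let $\mathbf P$ be the law of the two-sided stationary chain, and let $\lambda=\pi(\cdot\times F)$. The law of $(X_n,Y_n)_{n\ge0}$ with initial measure $\mu$ is denoted by $\mathbf P^\mu$, or by $\mathbf P^{z,w}$ if $\mu=\delta_{(z,w)}$. For each $\mu$ we write $\mu^Y=\mu(E\times\cdot)$ and fix a disintegration $\mu(dz,dw)=\mu_w(dz)\mu^Y(dw)$. Finally, set

$$\Delta_n(z,w)=\|\mathbf P^{z,w}(X_n\in\cdot)-\lambda\|.$$

**Assumption 2.1** (Marginal ergodicity). $\int\Delta_n\,d\pi\to0$ as $n\to\infty$.

**Assumption 2.2** (Nondegeneracy). For some transition kernels $P_0$ on $E$ and $Q$ on $F$, and some measurable function $g$ with values in $]0,\infty[$,

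$$P(z,w,dz',dw')=g(z,w,z',w')\,P_0(z,dz')\,Q(w,dw').$$

### 2.3. The nonlinear filter

In this subsection Assumption 2.2 is in force. For $w\in F$ and $n\ge1$, define a kernel from $E$ to $E\times F^n$ by

$$K_n^w(z,\cdot)=\mathbf P^{z,w}\bigl((X_n,Y_{1:n})\in\cdot\bigr).$$

Let $Q_n^w$ be the law of the first $n$ steps of the $Q$-chain started at $w$. For $\rho\in\mathcal P(E)$, the Bayes update is

$$U(\rho,w,w')(B)=\frac{\iint I_B(z')\,g(z,w,z',w')\,P_0(z,dz')\rho(dz)}{\iint g(z,w,z',w')\,P_0(z,dz')\rho(dz)}.$$

The denominator is positive and has integral one under $Q(w,dw')$. On the null set where it is infinite, we put $U=\lambda$. Let $U_n(\rho,y_0,\dots,y_n)$ be the result of applying $U$ successively along $(y_0,y_1),\dots,(y_{n-1},y_n)$, with $U_0(\rho,y_0)=\rho$.

**Lemma 2.3.** *Under Assumption 2.2, the following hold for $n\ge1$.*

1. *For all $\rho\in\mathcal P(E)$ and $w\in F$, we have the equivalence of measures*
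$$\rho K_n^w\sim\mathbf P^{\rho\otimes\delta_w}(X_n\in\cdot)\otimes Q_n^w.\tag{2.2}$$
2. *Let $\sigma(Y_k)\subset\mathcal A\subset\mathcal F_{[0,k]}$ and $\rho=\mathbf P^\mu(X_k\in\cdot\,|\mathcal A)$. Given $\mathcal A$, the law of $(X_{k+n},Y_{k+1:k+n})$ is $\rho K_n^{Y_k}$, and*
$$\mathbf P^\mu\bigl(X_{k+n}\in\cdot\,\big|\,\mathcal A\vee\mathcal F^Y_{[k,k+n]}\bigr)=U_n(\rho,Y_{k:k+n}).\tag{2.3}$$
*Under $\mathbf P$, the same is true for $\sigma(Y_k)\subset\mathcal A\subset\mathcal F_k$.*

*Proof.* Under $\mathbf P^{\rho\otimes\delta_w}$, the path up to time $n$ has a strictly positive density with respect to the law of independent chains with kernels $P_0$ and $Q$. Hence $\rho K_n^w\sim\rho P_0^n\otimes Q_n^w$. The first marginals are then equivalent too, which gives (2.2).

The first assertion of part 2 is the Markov property. Equation (2.3) follows from it by the Bayes formula when $n=1$, and then by induction. ∎

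Taking $k=0$ and $\mu=\rho\otimes\delta_w$ shows that, for every $\rho$ and $w$,

$$(\rho K_n^w)(dx,dy)=U_n(\rho,w,y)(dx)\,(\rho K_n^w)(E\times dy).\tag{2.4}$$

The lemma also shows that

$$\Pi_n^\mu=U_n(\mu_{Y_0},Y_{0:n})$$

is a version of $\mathbf P^\mu(X_n\in\cdot\,|\mathcal F^Y_{[0,n]})$. We use this version throughout. The processes $(\Pi_n^\mu,Y_n)$ and $(\Pi_n^\mu,X_n,Y_n)$ are Markov under $\mathbf P^\mu$, with respective kernels

$$\begin{aligned}
\Gamma(\rho,w,\cdot)&=\mathbf P^{\rho\otimes\delta_w}\bigl((U(\rho,w,Y_1),Y_1)\in\cdot\bigr),\\
\Lambda(\rho,z,w,\cdot)&=\mathbf P^{z,w}\bigl((U(\rho,w,Y_1),X_1,Y_1)\in\cdot\bigr).
\end{aligned}$$

For a probability measure $\mathsf m$ on $\mathcal P(E)\times F$, put $\hat{\mathsf m}(d\rho,dz,dw)=\rho(dz)\,\mathsf m(d\rho,dw)$. The marginal of $\hat{\mathsf m}$ on $E\times F$ is the *barycenter* of $\mathsf m$. We denote by $\mathfrak M$ the class of all measures of the form $\hat{\mathsf m}$.

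### 2.4. Main results

The central result is the exchange of intersection and supremum, in both directions of time.

**Theorem 2.4.** *Under Assumptions 2.1 and 2.2,*

$$\bigcap_{n\ge0}\mathcal F^Y_+\vee\mathcal F^X_{[n,\infty[}=\mathcal F^Y_+\qquad\text{and}\qquad\bigcap_{n\ge0}\mathcal F^Y_0\vee\mathcal F^X_{-n}=\mathcal F^Y_0\qquad\mathbf P\text{-a.s.}$$

Call $\mu\in\mathcal P(E\times F)$ *admissible* if $\mu^Y\ll\pi^Y$ and

$$\mathbf E^\mu\bigl\|\mathbf P^\mu(X_n\in\cdot\,|Y_0)-\lambda\bigr\|\to0.$$

This expectation is at most $\int\Delta_n\,d\mu$, so $\pi$ is admissible under Assumption 2.1.

**Theorem 2.5.** *Let Assumptions 2.1 and 2.2 hold, and let $\mu$ be admissible. Then $\|\Pi_n^\mu-\Pi_n^\pi\|\to0$ $\mathbf P^\mu$-a.s. If $\mu^Y\sim\pi^Y$, the convergence also holds $\mathbf P$-a.s.*

The last two results concern invariant measures.

**Theorem 2.6.** *Under Assumptions 2.1 and 2.2, exactly one $\Gamma$-invariant probability measure has barycenter $\pi$. If $\pi$ is the only $P$-invariant probability measure, then $\Gamma$ has exactly one invariant probability measure.*

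**Theorem 2.7.** *Under Assumptions 2.1 and 2.2, exactly one $\Lambda$-invariant measure in $\mathfrak M$ has marginal $\pi$ on $E\times F$. Suppose in addition that*

$$\int\Delta_n\,d\mu\to0\quad\text{for every }\mu\in\mathcal P(E\times F)\text{ with }\mu^Y=\pi^Y.\tag{2.5}$$

*Then no other $\Lambda$-invariant probability measure has marginal $\pi$. If, furthermore, $\pi$ is the only $P$-invariant probability measure, then $\Lambda$ has exactly one invariant probability measure.*

These are Theorems 2.9, 2.10, 2.12 and 2.13 of [16], with one hypothesis removed. It is also assumed there that

$$\mathbf E\|\mathbf P(X_{-n}\in\cdot\,|X_0,Y_0)-\lambda\|\to0.\tag{2.6}$$

This condition does not follow from the other two.

**Example 2.8.** Let $\xi_n$ be independent fair bits and $Y_n=(\xi_n,\xi_{n-1},\dots)$. Obtain $X_n$ by flipping $\xi_n$ independently with probability $1/3$. Assumption 2.2 holds with $P_0(z,\cdot)$ uniform, with $Q$ prepending a fair bit, and with $g\in\{2/3,4/3\}$. Assumption 2.1 holds because $X_n$ is independent of $(X_0,Y_0)$ for $n\ge1$. However, the expectation in (2.6) equals $1/3$ for every $n\ge1$.

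## 3. Hellinger affinity and nondegenerate Markov chains

To advance a filter by $r$ steps, one applies the kernel $K_r^w$ and then conditions on the new observations. In this section we examine the effect of each operation on the affinity, and combine the results into the estimate on which the paper rests.

### 3.1. Two inequalities for the affinity

Conditioning does not decrease the squared affinity on average, where the average is taken under either one of the two measures (cf. [15]).

**Lemma 3.1.** *Let $M(dx,dy)=M_y(dx)N(dy)$ and $M'(dx,dy)=M'_y(dx)N'(dy)$ be disintegrations of two probability measures on a product of Polish spaces. Then*

$$A(M,M')^2\le\int A(M_y,M'_y)^2\,N(dy).$$

*Proof.* Let $p,p'$ be the densities of $N,N'$ with respect to $\varphi=N+N'$. Taking densities of $M,M'$ with respect to $(M_y+M'_y)(dx)\varphi(dy)$ (Lemma A.1), we find

$$A(M,M')=\int A(M_y,M'_y)\sqrt{p(y)}\,\sqrt{p'(y)}\,\varphi(dy).$$

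Apply the Cauchy–Schwarz inequality and use $\int p'\,d\varphi=1$. ∎

It is classical that a kernel whose rows overlap uniformly contracts divergences [5]. The next lemma is a localized statement of this kind.

**Lemma 3.2.** *Let $K$ be a probability kernel from $E$ to a Polish space, and let $\rho,\rho'\in\mathcal P(E)$. Then*

$$D:=A(\rho K,\rho'K)^2-A(\rho,\rho')^2\ge0.$$

*If $\|K(z,\cdot)\wedge K(z',\cdot)\|\ge\delta>0$ for all $z,z'$ in a Borel set $G\subset E$, then*

$$\|\rho-\rho'\|\le4\rho(G^c)+4\rho'(G^c)+\frac4\delta\sqrt D.$$

*Proof.* Put $m=(\rho+\rho')/2$, and write $\rho=(1+u)m$ and $\rho'=(1-u)m$ with $|u|\le1$. Let $(\xi,\zeta)$ have law $m(dz)K(z,ds)$, and choose a function $v$ with $|v|\le1$ and $v(\zeta)=\mathrm E(u(\xi)|\zeta)$. Then $\rho K$ and $\rho'K$ have densities $1+v$ and $1-v$ with respect to $mK$. Abbreviating $u(\xi),v(\zeta)$ to $u,v$ inside expectations, we have

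$$A(\rho,\rho')=\mathrm E\sqrt{1-u^2},\qquad A(\rho K,\rho'K)=\mathrm E\sqrt{1-v^2}.$$

Now $1-v^2=\mathrm E\bigl(1-u^2+(u-v)^2\,\big|\,\zeta\bigr)$. Jensen's inequality, first for the square root and then for the Euclidean norm on $\mathbb R^2$, gives

$$\mathrm E\sqrt{1-v^2}\ \ge\ \mathrm E\sqrt{(1-u^2)+(u-v)^2}\ \ge\ \sqrt{\bigl(\mathrm E\sqrt{1-u^2}\bigr)^2+\bigl(\mathrm E|u-v|\bigr)^2}.$$

Thus $D\ge(\mathrm E|u-v|)^2$, which proves the first claim.

For the second, let $e(z)=\int|u(z)-v(s)|\,K(z,ds)$, so that $\int e\,dm\le\sqrt D$. If $z,z'\in G$, integrating

$$|u(z)-u(z')|\le|u(z)-v(s)|+|u(z')-v(s)|$$

in $s$ against $K(z,\cdot)\wedge K(z',\cdot)$ gives $\delta|u(z)-u(z')|\le e(z)+e(z')$. Hence, for all $z,z'\in E$,

$$|u(z)-u(z')|\le2I_{G^c}(z)+2I_{G^c}(z')+\frac{e(z)+e(z')}\delta.$$

Since $\int u\,dm=0$, we conclude that

$$\|\rho-\rho'\|=2\int|u|\,dm\le2\iint|u(z)-u(z')|\,m(dz)m(dz')\le8m(G^c)+\frac4\delta\sqrt D.\qquad∎$$

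### 3.2. Overlap of the transition probabilities

We now produce sets to which Lemma 3.2 applies. They are analogues of pseudo-small sets [14]; compare also the local Doeblin sets of [7]. For $G\subset E\times F$, write $G_w=\{z:(z,w)\in G\}$.

**Lemma 3.3.** *Let Assumptions 2.1 and 2.2 hold, and let $\varepsilon>0$. There exist $r\ge1$, $\delta>0$ and a Borel set $G\subset E\times F$ with $\pi(G^c)<\varepsilon$ such that*

$$\|K_r^w(z,\cdot)\wedge K_r^w(z',\cdot)\|\ge\delta\qquad\text{for all }w\in F\text{ and }z,z'\in G_w.$$

*Proof.* By Assumption 2.1, we can choose $r\ge1$ with $\pi(\Delta_r\ge1/2)<\varepsilon$. Put $R^w=\lambda\otimes Q_r^w$ and

$$h_t(z,w)=\|R^w\wedge tK_r^w(z,\cdot)\|,\qquad t\in\mathbb N.$$

These functions are measurable by Lemma A.1, and they increase with $t$.

Suppose that $\Delta_r(z,w)<1/2$. The measure

$$S=\bigl(\lambda\wedge\mathbf P^{z,w}(X_r\in\cdot)\bigr)\otimes Q_r^w$$

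then has mass greater than $3/4$. It satisfies $S\le R^w$, and $S\ll K_r^w(z,\cdot)$ by (2.2). Therefore

$$h_t(z,w)\ge\|S\wedge tK_r^w(z,\cdot)\|\ \longrightarrow\ \|S\|>3/4\qquad\text{as }t\to\infty.$$

We can thus fix $t$ so that $G=\{h_t>3/4\}$ satisfies $\pi(G^c)<\varepsilon$.

For $z,z'\in G_w$, the measures $R^w\wedge tK_r^w(z,\cdot)$ and $R^w\wedge tK_r^w(z',\cdot)$ lie below the same probability measure, and each has mass greater than $3/4$. Their minimum therefore has mass greater than $1/2$. It is also bounded above by $t\,(K_r^w(z,\cdot)\wedge K_r^w(z',\cdot))$, so we may take $\delta=1/(2t)$. ∎

### 3.3. The basic estimate

For a set $G$ as in Lemma 3.3, define

$$Z_n=I_{G^c}(X_n,Y_n)+\Pi_n^\pi(E\setminus G_{Y_n}).$$

Under $\mathbf P$, the second term is the conditional expectation of the first given $Y_{0:n}$. Hence

$$\mathbf E(Z_n)=2\pi(G^c)<2\varepsilon\qquad\text{for all }n.\tag{3.1}$$

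**Proposition 3.4.** *Let Assumptions 2.1 and 2.2 hold, and let $\mu\in\mathcal P(E\times F)$. Let $(\mathcal H_n)$ be either of the filtrations $\mathcal F^Y_{[0,n]}$ or $\sigma(X_0)\vee\mathcal F^Y_{[0,n]}$, and put $\rho_n=\mathbf P^\mu(X_n\in\cdot\,|\mathcal H_n)$. Then $A(\rho_n,\Pi_n^\pi)^2$ is a $\mathbf P^\mu$-submartingale. Moreover, for every $G$ as in Lemma 3.3,*

$$\limsup_{n\to\infty}\mathbf E^\mu\|\rho_n-\Pi_n^\pi\|\le4\limsup_{n\to\infty}\mathbf E^\mu(Z_n).$$

*Proof.* Let $r\ge1$. By Lemma 2.3 and the definition of $\Pi^\pi$,

$$\rho_{n+r}=U_r(\rho_n,Y_{n:n+r}),\qquad\Pi^\pi_{n+r}=U_r(\Pi_n^\pi,Y_{n:n+r}).$$

The variables $\rho_n,\Pi_n^\pi,Y_n$ are $\mathcal H_n$-measurable. Given $\mathcal H_n$, the law of $Y_{n+1:n+r}$ is the marginal of $\rho_nK_r^{Y_n}$ on $F^r$. In view of (2.4), Lemma 3.1 and the first part of Lemma 3.2 yield

$$\mathbf E^\mu\bigl(A(\rho_{n+r},\Pi^\pi_{n+r})^2\,\big|\,\mathcal H_n\bigr)\ge A\bigl(\rho_nK_r^{Y_n},\Pi_n^\pi K_r^{Y_n}\bigr)^2\ge A(\rho_n,\Pi_n^\pi)^2.\tag{3.2}$$

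This is the submartingale property. In particular, $a_n=\mathbf E^\mu\bigl(A(\rho_n,\Pi_n^\pi)^2\bigr)$ is a nondecreasing sequence in $[0,1]$.

Now take $r,\delta,G$ from Lemma 3.3, and apply the second part of Lemma 3.2 to the kernel $K_r^{Y_n}$, the set $G_{Y_n}$ and the measures $\rho_n,\Pi_n^\pi$. By (3.2), the resulting random variable $D$ has mean at most $a_{n+r}-a_n$. Also $\mathbf E^\mu\bigl(\rho_n(E\setminus G_{Y_n})\bigr)=\mathbf P^\mu((X_n,Y_n)\notin G)$. Taking expectations and using concavity of the square root, we obtain

$$\mathbf E^\mu\|\rho_n-\Pi_n^\pi\|\le4\,\mathbf E^\mu(Z_n)+\frac4\delta\sqrt{a_{n+r}-a_n}.$$

The last term tends to zero because $a_n$ converges. ∎

## 4. Proof of Theorem 2.4

We first show that the stationary filter forgets $X_0$, and then translate this fact into a statement about $\sigma$-fields. Define

$$b_n=\mathbf E\bigl\|\mathbf P(X_n\in\cdot\,|X_0,Y_{0:n})-\mathbf P(X_n\in\cdot\,|Y_{0:n})\bigr\|.$$

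**Corollary 4.1.** *Under Assumptions 2.1 and 2.2, $b_n\to0$.*

*Proof.* Apply Proposition 3.4 with $\mu=\pi$ and $\mathcal H_n=\sigma(X_0)\vee\mathcal F^Y_{[0,n]}$. By (3.1), $\limsup_n b_n\le8\varepsilon$ for every $\varepsilon>0$. ∎

Theorem 2.4 now follows from the next lemma, which uses neither assumption.

**Lemma 4.2.** *Both identities of Theorem 2.4 hold for any stationary Markov chain in $E\times F$ such that $b_n\to0$.*

*Proof.* Let $C\in\bigcap_n\mathcal F^Y_+\vee\mathcal F^X_{[n,\infty[}$. Since $C\in\mathcal F^Y_{[0,2n]}\vee\mathcal F_{[2n,\infty[}$, the Markov property gives

$$\mathbf P(C|\mathcal F_{2n})=f_n(X_{2n},Y_{0:2n})$$

for a measurable function $0\le f_n\le1$. Put $\mathcal A_n=\mathcal F_n\vee\mathcal F^Y_{[n,2n]}\subset\mathcal F_{2n}$. The tower property and a second use of the Markov property give

$$\mathbf P(C|\mathcal A_n)=\int f_n(x,Y_{0:2n})\,\mathbf P(X_{2n}\in dx\,|X_n,Y_{n:2n}).$$

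By stationarity, this differs by at most $b_n$ in $L^1(\mathbf P)$ from the $\mathcal F^Y_+$-measurable variable

$$V_n=\int f_n(x,Y_{0:2n})\,\mathbf P(X_{2n}\in dx\,|Y_{n:2n}).$$

The $\sigma$-fields $\mathcal A_n$ increase to $\mathcal F_{\mathbb Z}$, so $\mathbf P(C|\mathcal A_n)\to I_C$ in $L^1$. Hence $V_n\to I_C$ in $L^1$, and $C$ agrees a.s. with a set in $\mathcal F^Y_+$. The opposite inclusion is obvious, so the first identity holds.

The second identity is the first one for the stationary Markov chain $(X_{-n},Y_{-n})_{n\in\mathbb Z}$. It therefore suffices to check that this chain has the same coefficients $b_n$. Disintegrating with respect to $X_0$ (Lemma A.1), we have

$$b_n=\mathbf E\bigl\|\mathbf P((X_0,X_n)\in\cdot\,|Y_{0:n})-\mathbf P(X_0\in\cdot\,|Y_{0:n})\otimes\mathbf P(X_n\in\cdot\,|Y_{0:n})\bigr\|.$$

This expression is symmetric in the two endpoints of $[0,n]$. By stationarity, it is unchanged by time reversal. ∎

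The last step is a conditional form of the symmetry that makes absolute regularity invariant under time reversal; cf. [18], Proposition 4.4.

## 5. Proof of Theorem 2.5

To use Proposition 3.4 with a nonstationary initial measure, we must transfer the bound (3.1) from $\mathbf P$ to $\mathbf P^\mu$. The following lemma does this. Its proof adapts the Lebesgue decomposition argument of [16], Proposition 3.5.

**Lemma 5.1.** *Let Assumption 2.2 hold, and let $\mu,\nu$ be admissible with $\mu^Y\ll\nu^Y$. For every $\eta>0$ there exist $k\ge1$ and $t<\infty$ such that*

$$\mathbf E^\mu(Z)\le t\,\mathbf E^\nu(Z)+\eta$$

*for all $\mathcal F^Y_+\vee\mathcal F^X_{[k,\infty[}$-measurable $Z$ with $0\le Z\le1$. In particular, $\mathbf P^\mu\ll\mathbf P^\nu$ on $\mathcal F^Y_+$.*

*Proof.* Consider the probability measures

$$\begin{aligned}
\alpha(dx,dw)&=\mathbf P^{\mu_w\otimes\delta_w}(X_k\in dx)\,\mu^Y(dw),\\
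\alpha'(dx,dw)&=\mathbf P^{\nu_w\otimes\delta_w}(X_k\in dx)\,\mu^Y(dw).
\end{aligned}$$

By admissibility and $\mu^Y\ll\nu^Y$, the distance of each of the two kernels from $\lambda$ tends to zero in $\mu^Y$-probability as $k\to\infty$. We can therefore fix $k$ with $\|\alpha-\alpha'\|\le\eta/2$.

The Lebesgue decomposition provides a Borel set $S$ with $\alpha'(S^c)=0$ and $\alpha(\cdot\cap S)\ll\alpha'$. The event $B=\{(X_k,Y_0)\in S\}$ then satisfies $\mathbf P^\mu(B^c)=\alpha(S^c)\le\eta/2$.

By (2.2), the law of $(X_k,Y_0,Y_{1:k})$ under $\mathbf P^\mu$ is equivalent to $\alpha(dx,dw)Q_k^w(dy)$. By (2.2) and $\mu^Y\ll\nu^Y$, the measure $\alpha'(dx,dw)Q_k^w(dy)$ is absolutely continuous with respect to the law of the same variables under $\mathbf P^\nu$. Hence $\mathbf P^\mu(\cdot\cap B)$ has a density $L$ with respect to $\mathbf P^\nu$ on $\sigma(X_k,Y_{0:k})$.

Given this $\sigma$-field, the path from time $k$ onward has law $\mathbf P^{X_k,Y_k}$ under both measures. Thus $L$ is also the density on $\mathcal F^Y_+\vee\mathcal F^X_{[k,\infty[}$, and

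$$\mathbf E^\mu(Z)\le\mathbf E^\nu(LZ)+\eta/2\le t\,\mathbf E^\nu(Z)+\mathbf E^\nu(LI_{L>t})+\eta/2.$$

Choose $t$ so that $\mathbf E^\nu(LI_{L>t})\le\eta/2$. For the last assertion, take $Z$ to be the indicator of a $\mathbf P^\nu$-null set in $\mathcal F^Y_+$ and let $\eta\to0$. ∎

*Proof of Theorem 2.5.* Fix $\eta>0$ and take $k,t$ from Lemma 5.1 with $\nu=\pi$. Then fix $\varepsilon>0$ and take $G$ from Lemma 3.3. For $n\ge k$, Lemma 5.1 applies to $Z_n/2$, so (3.1) gives $\mathbf E^\mu(Z_n)\le2t\varepsilon+2\eta$. Proposition 3.4 with $\mathcal H_n=\mathcal F^Y_{[0,n]}$ now yields

$$\limsup_{n\to\infty}\mathbf E^\mu\|\Pi_n^\mu-\Pi_n^\pi\|\le8t\varepsilon+8\eta.$$

Letting $\varepsilon\to0$ and then $\eta\to0$ shows that the left side vanishes.

By (2.1), $A(\Pi_n^\mu,\Pi_n^\pi)^2\to1$ in $\mathbf P^\mu$-probability. This sequence is a bounded submartingale, so the convergence is almost sure. Using (2.1) again, $\|\Pi_n^\mu-\Pi_n^\pi\|\to0$ $\mathbf P^\mu$-a.s.

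If $\mu^Y\sim\pi^Y$, Lemma 5.1 also gives $\mathbf P\ll\mathbf P^\mu$ on $\mathcal F^Y_+$, so the convergence holds $\mathbf P$-a.s. ∎

**Remark 5.2.** The absolute continuity in Lemma 5.1 shows that neither conclusion of Theorem 2.5 depends on the versions chosen for the filters.

## 6. Proof of Theorems 2.6 and 2.7

We reduce both theorems to statements about $\Lambda$. We then identify each invariant measure in question with the limiting law of $(\Pi_n^\pi,X_n,Y_n)$.

### 6.1. Reduction and existence

Under $\mathbf P^{\rho\otimes\delta_w}$, the conditional law of $X_1$ given $Y_1$ is $U(\rho,w,Y_1)$. It follows that $\hat{\mathsf m}\Lambda=\widehat{\mathsf m\Gamma}$. Since $\mathsf m\mapsto\hat{\mathsf m}$ is a bijection onto $\mathfrak M$, the measure $\mathsf m$ is $\Gamma$-invariant if and only if $\hat{\mathsf m}$ is $\Lambda$-invariant. The first assertions of the two theorems are therefore equivalent.

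The marginal on $E\times F$ of a $\Lambda$-invariant measure is $P$-invariant, by the definition of $\Lambda$. So the last assertion of each theorem follows from the preceding ones, and it remains to prove the first two assertions of Theorem 2.7.

For existence we use the usual construction, as in [16]. Put $\bar\Pi_n=\mathbf P(X_n\in\cdot\,|\mathcal F_n^Y)$, and let $\mathsf M_0$ be the law of $(\bar\Pi_0,X_0,Y_0)$. This law belongs to $\mathfrak M$ and has marginal $\pi$. By (2.3), $\bar\Pi_1=U(\bar\Pi_0,Y_0,Y_1)$. Hence $(\bar\Pi_1,X_1,Y_1)$ has law $\mathsf M_0\Lambda$ by the Markov property, and law $\mathsf M_0$ by stationarity. Thus $\mathsf M_0$ is invariant.

### 6.2. Uniqueness

Let $\mathsf M$ be a $\Lambda$-invariant probability measure with marginal $\pi$. Let $(\rho_n,X_n,Y_n)_{n\ge0}$ be the $\Lambda$-chain started from $\mathsf M$, with expectation $\mathbf E_{\mathsf M}$. Then $(X_n,Y_n)_{n\ge0}$ has law $\mathbf P^\pi$, and $\rho_n=U_n(\rho_0,Y_{0:n})$. It suffices to prove

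$$\mathbf E_{\mathsf M}\|\rho_n-\Pi_n^\pi\|\to0.\tag{6.1}$$

Indeed, $(\rho_n,X_n,Y_n)$ has law $\mathsf M$ for every $n$. So (6.1) makes $\mathsf M$ the weak limit of the laws of $(\Pi_n^\pi,X_n,Y_n)$ under $\mathbf P$, and these laws do not depend on $\mathsf M$.

*Proof of (6.1) when $\mathsf M\in\mathfrak M$.* Given $(\rho_0,Y_0)$, the chain $(X_n,Y_n)_{n\ge0}$ has law $\mathbf P^{\rho_0\otimes\delta_{Y_0}}$. By (2.4), $\rho_n$ is therefore the conditional law of $X_n$ given $(\rho_0,Y_{0:n})$. Likewise, $U_n(\delta_{X_0},Y_{0:n})$ is the conditional law of $X_n$ given $(\rho_0,X_0,Y_{0:n})$. The tower property gives

$$\rho_n-\Pi_n^\pi=\mathbf E_{\mathsf M}\bigl(U_n(\delta_{X_0},Y_{0:n})-\Pi_n^\pi\,\big|\,\rho_0,Y_{0:n}\bigr).$$

By convexity of the norm, $\mathbf E_{\mathsf M}\|\rho_n-\Pi_n^\pi\|\le b_n$, which tends to zero by Corollary 4.1. ∎

*Proof of (6.1) under condition (2.5).* In this case every $\mu$ with $\mu^Y=\pi^Y$ is admissible. Disintegrate

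$$\mathsf M(d\rho,dz,dw)=\pi^Y(dw)\,\mathsf m_w(d\rho)\,\kappa(\rho,w,dz).$$

By Lemma A.2, there is a measurable map $\iota:F\times[0,1]\to\mathcal P(E)$ such that $\iota(w,\cdot)$ carries Lebesgue measure to $\mathsf m_w$. For $s\in[0,1]$, define the admissible measures

$$\mu^s(dz,dw)=\iota(w,s)(dz)\,\pi^Y(dw),\qquad\nu^s(dz,dw)=\kappa(\iota(w,s),w,dz)\,\pi^Y(dw).$$

Then

$$\mathbf E_{\mathsf M}\|\rho_n-\Pi_n^\pi\|=\int_0^1\mathbf E^{\nu^s}\bigl\|U_n(\iota(Y_0,s),Y_{0:n})-\Pi_n^\pi\bigr\|\,ds.$$

For fixed $s$, the measure $U_n(\iota(Y_0,s),Y_{0:n})$ is a version of $\Pi_n^{\mu^s}$. The norm on the right therefore tends to zero $\mathbf P$-a.s. by Theorem 2.5, and hence $\mathbf P^{\nu^s}$-a.s. by Lemma 5.1. Dominated convergence gives (6.1). ∎

## Appendix: Auxiliary results

Besides disintegration and martingale convergence, we have used two textbook facts. The first is Doob's theorem on measurable densities ([6], V.58), stated with its immediate consequences.

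**Lemma A.1.** *Let $M_t,M'_t$ be finite kernels from a measurable space $T$ to a Polish space. Their densities with respect to $M_t+M'_t$ can be chosen jointly measurable. Consequently $\|M_t-M'_t\|$, $\|M_t\wedge M'_t\|$ and, for probability kernels, $A(M_t,M'_t)$ are measurable in $t$. For probability kernels and any probability measure $N$ on $T$,*

$$\|N(dt)M_t(dx)-N(dt)M'_t(dx)\|=\int\|M_t-M'_t\|\,N(dt).$$

The second is [8], Lemma 3.22. It is used only in the last proof of Section 6, and it serves a similar purpose in [16].

**Lemma A.2.** *Let $M_t$ be a probability kernel from a measurable space $T$ to a Polish space $Z$. There is a measurable map $\iota:T\times[0,1]\to Z$ such that $\iota(t,\cdot)$ carries Lebesgue measure to $M_t$ for every $t$.*
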